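# Square-root separators for graphs excluding a fat minor or an induced minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a graph with $h\ge 2$ vertices. We prove that every $n$-vertex graph with no $d$-fat $H$-minor has a balanced separator covered by $O(h\sqrt{n\log h})$ balls of radius $O(d)$. This proves a conjecture of Bonnet, Le, Pilipczuk and Pilipczuk. We also prove that every $n$-vertex graph with no induced $H$-minor has a balanced separator consisting of $O(h\sqrt{n\log h})$ stars. This proves the square-root conjecture for star-based separators, which was open even for string graphs. Both results hold for arbitrary vertex weights.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. For $X\subseteq V(G)$, let $N_r[X]$ be the set of vertices at distance at most $r$ from $X$ in $G$. A vertex set is *connected* if it is nonempty and induces a connected subgraph. Given nonnegative vertex weights, a *balanced separator* is a vertex set whose deletion leaves only components with at most half of the total weight.

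Alon, Seymour and Thomas [1] proved that $n$-vertex graphs excluding a fixed minor have balanced separators of size $O(\sqrt n)$. We prove the conjectured analogues for two weaker exclusions.

A *$d$-fat model* of $H$ in $G$ is a family of connected sets $M_x\subseteq V(G)$, for $x\in V(H)\cup E(H)$, such that

- $M_v\cap M_e\ne\emptyset$ whenever the vertex $v$ is an end of the edge $e$, and
- every other pair of these sets is at distance at least $d$ in $G$.

If such a model exists, $H$ is a *$d$-fat minor* of $G$. The graph $H$ is an *induced minor* of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges.

Graphs excluding a fat or induced minor can contain arbitrarily large cliques. Their separators are therefore measured by the number of small balls needed to cover them.

**Conjecture A** (Bonnet, Le, Pilipczuk and Pilipczuk [3, Conjecture 1]). For every $H$ and $d$ there are $c$ and $r$ such that every weighted $n$-vertex graph with no $d$-fat $H$-minor has a balanced separator covered by $c\sqrt n$ balls of radius $r$.

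**Conjecture B** ([6, Conjecture 2], originating in [2, 3]). For every $H$, every $n$-vertex graph with no induced $H$-minor has a balanced separator consisting of $O_H(\sqrt n)$ stars.

The stars are subgraphs and need not be induced. In particular, $N_1[X]$ can be partitioned into $|X|$ stars.

### Previous results

Write $h=|V(H)|$ and $\|H\|=|V(H)|+|E(H)|$.

Towards Conjecture A, the authors of [3] obtained $O(\|H\|^2n^{1/2+\varepsilon})$ balls of radius $O(d/\varepsilon)$, for every $\varepsilon>0$. In related work, classes excluding a fat minor were recently shown to have Assouad–Nagata dimension at most $2^h-1$ [11]. We do not use that result.

Towards Conjecture B, de Berg, Jansen and Lamme [2] obtained $O(n^{2/3}\log^{2/3}n)$ stars for string graphs and asked whether $O(\sqrt n)$ suffice. For general $H$, the bound $O_H(n^{2/3}\log^{4/3}n)$ appears in [3]. The best previous bound is $O(h\sqrt{n\log n})$, due to Filtser, Karol, Le and Lehner [6].

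### New results

Let $K_h^{(1)}$ be $K_h$ with every edge subdivided once.

**Theorem 1.** Let $h\ge2$ and $d\ge1$ be integers, and let $G$ have no $d$-fat $K_h$-minor. Let $U\subseteq V(G)$ be covered by $n$ balls of radius $d$, and let $w:U\to\mathbb R_{\ge0}$. Then there is $X\subseteq V(G)$ with
$$|X|\le 1100\,h\sqrt{n\log h}$$
such that every component of $G[U\setminus N_{37d}[X]]$ has weight at most $w(U)/2$.

**Theorem 2.** Let $h\ge2$, and let $G$ be a weighted $n$-vertex graph with no induced $K_h^{(1)}$-minor. Then $G$ has a balanced separator $N_1[X]$ with
$$|X|\le 1100\,h\sqrt{n\log h}.$$

A $d$-fat model of $K_h$ contains a $d$-fat model of every $h$-vertex graph. So Theorem 1 with $U=V(G)$ proves Conjecture A. It gives more: the radius does not depend on $H$, and the number of vertices is replaced by a covering number.

Every $h$-vertex graph is an induced minor of $K_h^{(1)}$, so Theorem 2 proves Conjecture B. String graphs have no induced $K_5^{(1)}$-minor, so it also answers the question of [2]. The theorem is trivial for $h\ge\sqrt n$, so its bound is never asymptotically worse than that of [6], even when $h$ grows with $n$.

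The order $\sqrt n$ and the order of the radius are best possible. The dependence on $h$ is best possible up to the factor $\sqrt{\log h}$. See Section 6.

### Method and credit

We start from the idea behind the edge separator theorem of Joret, Lochet and Seweryn [8], which builds on [1] and on Illingworth, Scott and Wood [7]. The Alon–Seymour–Thomas induction maintains a clique model. It discards branch sets that no longer see the remaining part of the graph, and adds a small tree that reaches all the others. In [8] each tree is paid for by the edges around it instead of by its vertices. We pay for it by the balls around it.

The new difficulty is that the sets representing edges must be kept apart, and the balls protecting them cannot simply be released when a branch set is discarded. We handle this with two devices.

1. We measure progress by the *core*: the set of vertices that have more than half of the weight within a prescribed distance. A branch set far from the core can be discarded without changing the core and without making a cut.
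2. Each edge of the model is protected by one ball, which is *never released*. We pay for these balls by making each new branch set consume many core vertices. This accounting is in the spirit of Plotkin, Rao and Smith [10].

Representing an edge by one connector vertex also occurs in [6]. To show that the core is nonempty, we adapt an argument of Davies, Rzążewski, Spalding-Jamieson and Walczak [5, Section 3], using three nested metrics in place of one. For ordinary minors, Le [9] obtained the bound $O(h\sqrt{n\log h})$ by combining the approaches of [1] and [10]. The proofs of our two theorems are self-contained.

## 2. Notation and a common statement

We write $\operatorname{dist}$ for distance in $G$. For $F\subseteq V(G)$, we write $\operatorname{dist}_F$ for distance in $G[F]$, which may be infinite. For a vertex or subset $A$ of $F$, put
$$\operatorname{Ball}_F(A,t)=\{v\in F:\operatorname{dist}_F(v,A)\le t\}.$$

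We treat two settings together, with the following constants.

| Setting | Hypothesis on $G$ | $a$ | $r$ | $s$ | $R=s+2a$ |
|---|---|---|---|---|---|
| (I) | no induced $K_h^{(1)}$-minor | 0 | 1 | 1 | 1 |
| (F) | no 3-fat $K_h$-minor | 2 | 3 | 8 | 12 |

In setting (I), $G$ has no 2-fat model of $K_h$. Indeed, given such a model, take for each edge $ij$ a shortest $M_i$–$M_j$ path in $G[M_{ij}]$. The interiors of these paths are nonempty, and together with the sets $M_i$ they form an induced minor model of $K_h^{(1)}$.

**Proposition 3.** Let $h\ge2$, and assume (I) or (F). Let $U\subseteq V(G)$ have $n$ vertices, and let $w:U\to\mathbb R_{\ge0}$. Then there is $X\subseteq V(G)$ with $|X|\le1100\,h\sqrt{n\log h}$ such that every component of $G[U\setminus N_R[X]]$ has weight at most $w(U)/2$.

Theorem 2 is setting (I) with $U=V(G)$.

*Proof of Theorem 1 from Proposition 3.* Let $\Gamma$ be the graph on $V(G)$ in which distinct vertices are adjacent when their distance in $G$ is at most $3d$.

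As observed in [4], $\Gamma$ has no 3-fat $K_h$-minor. To see this, take a 3-fat model in $\Gamma$ and replace each set $M$ by $N_{\lfloor 3d/2\rfloor}[M]$. The new sets are connected in $G$. Two sets at distance at least 3 in $\Gamma$ are at distance more than $6d$ in $G$, so their replacements are at distance more than $3d$. This gives a $d$-fat model in $G$, a contradiction.

Choose $Y$ with $|Y|\le n$ and $U\subseteq N_d[Y]$. Choose $\pi:U\to Y$ with $\operatorname{dist}(u,\pi(u))\le d$ for all $u$, and give $y\in Y$ the weight $w(\pi^{-1}(y))$. Apply Proposition 3 in setting (F) to $\Gamma$ and $Y$, obtaining $X$. The vertices within distance 12 of $X$ in $\Gamma$ are exactly those of $N_{36d}[X]$.

The map $\pi$ sends $U\setminus N_{37d}[X]$ into $Y\setminus N_{36d}[X]$. Since $2d+1\le3d$, it sends adjacent vertices of $G$ to equal or adjacent vertices of $\Gamma$. Hence each component of $G[U\setminus N_{37d}[X]]$ is mapped into one component of $\Gamma[Y\setminus N_{36d}[X]]$, and so has weight at most $w(U)/2$. ∎

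Sections 3–5 prove Proposition 3. We may assume $w(U)=1$, and we extend $w$ by zero outside $U$. Call a set *heavy* if its weight exceeds $1/2$, and *light* otherwise. Any two heavy sets intersect.

Put
$$\varepsilon=\frac1{4h^2},\qquad q=\lfloor\log(8h^2)\rfloor+1.$$
Then $2^q\varepsilon>2$ and $q\le6\log h$. If $n\le h^2q$, then $X=U$ works, because $n\le h\sqrt{nq}$. So assume $n>h^2q$, and put
$$\lambda=\left\lceil\frac1h\sqrt{\frac nq}\right\rceil,\qquad \delta=2\lambda q,\qquad \ell=13\delta .$$
The integer $\delta$ is even and at least 2, and
$$\frac1h\sqrt{\frac nq}\le\lambda\le\frac2h\sqrt{\frac nq}. \tag{1}$$

## 3. Finding a heavy ball

Excluding a fat minor is not preserved by deleting vertices. The next lemma therefore allows its ball to use a thin neighbourhood of the set under consideration.

**Lemma 4.** For every $W_0\subseteq U$ there is $Z\subseteq W_0$ with $|Z|\le2n/\lambda$ and the following property. If $G[W_0\setminus Z]$ has a heavy component, with vertex set $W$, then $\operatorname{Ball}_{N_{2a}[W]}(z,12\delta)$ is heavy for some $z\in W$.

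*Proof.* **Step 1: pruning.** For $A\subseteq U$, put $\mu(A)=|A|+n\,w(A)$. Thus $\mu(U)=2n$.

Start with $Z=\emptyset$. Suppose that $G[W_0\setminus Z]$ has a heavy component $W$. For $A\subseteq W$, let $\partial A$ be the set of vertices of $W\setminus A$ with a neighbour in $A$. If some light set $A\subseteq W$ has $|\partial A|<\mu(A)/\lambda$, add $\partial A$ to $Z$ and repeat.

After such a step, any heavy component lies in $W\setminus(A\cup\partial A)$. The sets $A$ used are therefore nonempty and pairwise disjoint. So the process ends, with $|Z|\le 2n/\lambda$.

If no heavy component remains, we are done. Otherwise let $W$ be the final heavy component. Every light $A\subseteq W$ satisfies
$$\mu(\operatorname{Ball}_W(A,1))\ge\mu(A)+|\partial A|\ge(1+1/\lambda)\mu(A).$$
This has two consequences.

- **(P1)** If $A\subseteq W$ and $w(A)\ge\varepsilon$, then $\operatorname{Ball}_W(A,\delta/2)$ is heavy.
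- **(P2)** If $A,A'\subseteq W$ both have weight at least $\varepsilon$, then $\operatorname{dist}_W(A,A')\le\delta$.

Indeed, if (P1) failed, we could apply the growth inequality $\delta/2=\lambda q$ times. The resulting set would have $\mu$-value at least $(1+1/\lambda)^{\lambda q}\varepsilon n\ge2^q\varepsilon n>2n$, which is impossible. Property (P2) follows from (P1) because heavy sets intersect.

Let $W'=N_a[W]$ and $W''=N_{2a}[W]$. Write $\rho=\operatorname{dist}_{W'}$ and $\sigma=\operatorname{dist}_{W''}$. Then $\sigma\le\rho\le\operatorname{dist}_W$ wherever these are defined. Put $\nu(A)=w(A\cap W)$.

If some $z\in W$ has $\nu(\operatorname{Ball}_{W''}(z,11\delta))\ge\varepsilon$, then $\operatorname{Ball}_{W''}(z,12\delta)$ is heavy by (P1), as required. So assume
$$\nu(\operatorname{Ball}_{W''}(z,11\delta))<\varepsilon\qquad\text{for all }z\in W. \tag{2}$$
We construct a forbidden model, following [5].

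**Step 2: sets for the vertices.** Let $J$ be the graph on $W$ in which distinct $u,v$ are adjacent when $\operatorname{dist}_W(u,v)\le\delta$. We find sets $A_1,\dots,A_h\subseteq W$, each connected in $J$, such that
$$\rho(A_i,A_j)>4\delta\quad(i\ne j),\qquad \varepsilon\le\nu(\operatorname{Ball}_{W'}(A_i,4\delta))<2\varepsilon. \tag{3}$$

Given $A_1,\dots,A_{i-1}$, let
$$C=W\setminus\bigcup_{j<i}\operatorname{Ball}_{W'}(A_j,4\delta).$$
Then $w(C)>1/2-2(h-1)\varepsilon\ge3\varepsilon$.

Some component of $J[C]$ has weight at least $\varepsilon$. Otherwise, some union of components would have weight in $[\varepsilon,2\varepsilon)$, and this union and its complement in $C$ would contradict (P2).

Inside such a component, grow $A_i$ one vertex at a time, keeping it connected in $J$. Stop as soon as $\nu(\operatorname{Ball}_{W'}(A_i,4\delta))\ge\varepsilon$. By (2), each vertex increases this quantity by less than $\varepsilon$. This gives (3).

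**Step 3: points for the edges.** The sets $W\cap\operatorname{Ball}_{W'}(A_i,4\delta)$ and $W\setminus\operatorname{Ball}_{W'}(A_i,5\delta)$ are at distance more than $\delta$ in $\rho$, and hence in $\operatorname{dist}_W$. By (3) and (P2), the second set has weight less than $\varepsilon$. Therefore
$$T=\{x\in W: 4\delta<\rho(x,A_i)\le5\delta\text{ for all }i\}$$
satisfies
$$w(T)>\tfrac12-3h\varepsilon=(2h^2-3h)\varepsilon\ge\tbinom h2\varepsilon .$$
By (2), we can greedily choose points $x_{ij}\in T$, for $1\le i<j\le h$, at pairwise $\sigma$-distance more than $11\delta$.

**Step 4: the model.** Let $M_i=\operatorname{Ball}_W(A_i,\delta/2)$. This set is connected in $G$, since $A_i$ is connected in $J$. Let $M_{ij}$ be the vertex set of the union of two shortest paths in $G[W']$, one from $x_{ij}$ to $A_i$ and one from $x_{ij}$ to $A_j$. It is connected and meets $M_i$ and $M_j$. We check the three kinds of non-incident pairs.

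- By (3), $\rho(M_i,M_j)>3\delta$ for $i\ne j$.
- Let $l\notin\{i,j\}$. Every vertex of $M_{ij}$ is within $\rho$-distance $5\delta/2$ of $\{x_{ij}\}\cup A_i\cup A_j$. That set is at $\rho$-distance more than $4\delta$ from $A_l$. Hence $\rho(M_{ij},M_l)>4\delta-5\delta/2-\delta/2=\delta$.
- Each $M_{ij}$ lies within $\sigma$-distance $5\delta$ of $x_{ij}$. Hence sets belonging to distinct edges are at $\sigma$-distance more than $\delta$.

In setting (I), $W=W'=W''$. Since $G[W]$ is an induced subgraph, all these pairs are disjoint and nonadjacent in $G$. We have a 2-fat model of $K_h$, a contradiction.

In setting (F), a path of $G$ of length at most 2 with an end in $W$ lies in $W'$. Likewise, such a path with an end in $W'$ lies in $W''$. We have $M_i\subseteq W$, $M_{ij}\subseteq W'$ and $\delta\ge2$. So all the pairs above are at distance at least 3 in $G$. We have a 3-fat model of $K_h$, again a contradiction. ∎

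## 4. Cores

For $F\subseteq V(G)$, define
$$\operatorname{core}(F)=\{v\in F:\operatorname{Ball}_F(v,\ell)\text{ is heavy}\}.$$

**Lemma 5.** Let $F\subseteq F^+\subseteq V(G)$.

1. $\operatorname{core}(F)\subseteq\operatorname{core}(F^+)$.
2. Any $u,v\in\operatorname{core}(F)$ satisfy $\operatorname{dist}_F(u,v)\le2\ell$.
3. If $z\in\operatorname{core}(F)$ and $\operatorname{Ball}_{F^+}(z,3\ell)\subseteq F$, then $\operatorname{core}(F^+)=\operatorname{core}(F)$.

*Proof.* Part 1 holds because enlarging $F$ can only enlarge balls. Part 2 holds because heavy balls intersect.

For part 3, let $v\in\operatorname{core}(F^+)$. Parts 1 and 2 give $\operatorname{dist}_{F^+}(z,v)\le2\ell$, so
$$\operatorname{Ball}_{F^+}(v,\ell)\subseteq\operatorname{Ball}_{F^+}(z,3\ell)\subseteq F.$$
Thus every path of length at most $\ell$ from $v$ in $G[F^+]$ lies in $F$. It follows that $\operatorname{Ball}_F(v,\ell)=\operatorname{Ball}_{F^+}(v,\ell)$, and so $v\in\operatorname{core}(F)$. ∎

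Set
$$b=8h\ell,\qquad k_0=hb+\frac n\delta+h,\qquad k=k_0+h\delta+\frac{2n}\lambda .$$
By (1) and $q\le 6\log h$,
$$k\le106h^2\delta+\frac{3n}\lambda\le427\,h\sqrt{nq}\le1100\,h\sqrt{n\log h}.$$
Suppose from now on that Proposition 3 fails. Then:

> $(*)$ For every $X\subseteq V(G)$ with $|X|\le k$, the graph $G[U\setminus N_R[X]]$ has a heavy component.

**Lemma 6.** Assume $(*)$. Let $|X|\le k_0$ and $F\supseteq V(G)\setminus N_s[X]$. Then $U\cap\operatorname{core}(F)$ contains $h$ pairwise disjoint connected sets, each with exactly $\delta$ vertices.

*Proof.* Suppose that $t<h$ such sets $D_1,\dots,D_t$ have been found. Put $X'=X\cup D_1\cup\dots\cup D_t$. Apply Lemma 4 to $W_0=U\setminus N_R[X']$, obtaining $Z$. Then $|X'\cup Z|\le k-\delta$.

By $(*)$ applied to $X'\cup Z$, the graph $G[W_0\setminus Z]$ has a heavy component $W$. Moreover $|W|\ge\delta$. Otherwise $(*)$ applied to $X'\cup Z\cup W$ would give a heavy set disjoint from the heavy set $W$.

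Since $R=s+2a$, the set $N_{2a}[W]$ avoids $N_s[X]$ and so lies in $F$. By Lemma 4, $\operatorname{Ball}_F(z,12\delta)$ is heavy for some $z\in W$.

Let $D_{t+1}$ be a connected subset of $W$ with $\delta$ vertices that contains $z$. Each of its vertices is within distance $\delta$ of $z$ in $G[F]$. As $\ell=13\delta$, we have $D_{t+1}\subseteq\operatorname{core}(F)$. Also $D_{t+1}\subseteq U\setminus X'$, so it is disjoint from the earlier sets. ∎

## 5. The induction

For a list $\mathcal B$ of vertex sets and a vertex set $S$, define the *free set*
$$F(\mathcal B,S)=V(G)\setminus\Big(N_s[S]\cup\bigcup_{B\in\mathcal B}N_r[B]\Big).$$

A *state* is a pair $(\mathcal B,S)$, with $\mathcal B=(B_1,\dots,B_j)$ and $j\ge0$, that satisfies the following conditions.

- **(S1)** Each $B_i$ is connected and has at most $b$ vertices. The sets $B_i$ are at pairwise distance more than $r$.
- **(S2)** The vertices of $S$ are at pairwise distance more than $s$.
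- **(S3)** For all $i<i'$ there is a *connector* $x_{ii'}\in S$. It is at distance exactly $r$ from $B_i$, has a neighbour in $B_{i'}$, and is at distance more than $r$ from every other member of $\mathcal B$.
- **(S4)** $\delta|S|+|U\cap\operatorname{core}(F(\mathcal B,S))|\le n$.

The empty list with $S=\emptyset$ is a state. The set $S$ may contain vertices that are not connectors of any current pair. Connectors of different pairs are different, since $x_{ii'}$ is within distance $r$ of exactly the two members $B_i$ and $B_{i'}$.

**Lemma 7.** Every state has $j\le h-1$.

*Proof.* Suppose $j\ge h$, and consider $B_1,\dots,B_h$ and their connectors.

In setting (I), $r=s=1$. The sets $B_i$ are pairwise disjoint and nonadjacent. The connectors lie outside them and are pairwise nonadjacent. Each connector is adjacent to exactly its own two sets. This is an induced minor model of $K_h^{(1)}$, a contradiction.

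In setting (F), $r=3$ and $s=8$. Put $M_i=B_i$. For $i<i'$, let $M_{ii'}$ consist of a path of length 3 from $x_{ii'}$ to $B_i$, together with a neighbour of $x_{ii'}$ in $B_{i'}$. This set is connected and meets $M_i$ and $M_{i'}$. The distances are as follows.

- The sets $M_i$ are at pairwise distance at least 4.
- Let $l\notin\{i,i'\}$. Every vertex of $M_{ii'}$ is within distance 1 of $\{x_{ii'}\}\cup B_i$, which is at distance at least 4 from $B_l$. So $\operatorname{dist}(M_{ii'},M_l)\ge3$.
- We have $M_{ii'}\subseteq N_3[\{x_{ii'}\}]$, and distinct connectors are at distance at least 9. So sets belonging to distinct edges are at distance at least 3.

This is a 3-fat model of $K_h$, a contradiction. ∎

*Proof of Proposition 3.* Assume $(*)$. Choose a state $(\mathcal B,S)$, with $\mathcal B=(B_1,\dots,B_j)$, that minimizes
$$|U\cap\operatorname{core}(F(\mathcal B,S))|.$$
We construct a state in which this number is smaller.

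**Step 1: connect to or discard each old branch set.** We maintain a current pair $(\mathcal B',S')$, initially $(\mathcal B,S)$, and process $B_1,\dots,B_j$ in turn. Each step either removes one member of $\mathcal B'$ or adds one vertex to $S'$.

By (S1), (S4) and Lemma 7, the set $X=S'\cup\bigcup_{B\in\mathcal B'}B$ always has at most $hb+n/\delta+h=k_0$ vertices. Since $r\le s$, we have $F(\mathcal B',S')\supseteq V(G)\setminus N_s[X]$. So Lemma 6 applies to the current free set at all times, including at the end. In particular, its core is never empty.

To process $B_i$, put
$$F'=F(\mathcal B',S'),\qquad F^+=F(\mathcal B'-B_i,\,S'),$$
where $\mathcal B'-B_i$ is the list with $B_i$ removed. Then $F'\subseteq F^+$ and $F^+\setminus F'\subseteq N_r[B_i]$. Choose $z_i\in\operatorname{core}(F')$.

*Case 1: $\operatorname{Ball}_{F^+}(z_i,3\ell)\subseteq F'$.* Remove $B_i$ from $\mathcal B'$. The free set becomes $F^+$. By Lemma 5(3), its core does not change.

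*Case 2: otherwise.* Take a shortest path in $G[F^+]$ from $z_i$ to $F^+\setminus F'$. It has length between 1 and $3\ell$. Let $x_i$ be its last vertex, and let $P_i$ be the set of its other vertices. Then:

- **(a)** $P_i$ is a connected subset of $F'$ with at most $3\ell$ vertices. It contains $z_i$ and a neighbour of $x_i$.
- **(b)** $\operatorname{dist}(x_i,B_i)=r$, because $x_i$ lies in $N_r[B_i]$ and has a neighbour outside it.
- **(c)** The vertex $x_i$ is at distance more than $s$ from $S'$, and more than $r$ from every member of $\mathcal B'-B_i$, because $x_i\in F^+$.

Keep $B_i$ and add $x_i$ to $S'$. The free set can only shrink, so by Lemma 5(1) its core can only shrink.

Let $(\mathcal B^*,S^*)$ be the final pair, and put $F^*=F(\mathcal B^*,S^*)$. We have shown that
$$\operatorname{core}(F^*)\subseteq\operatorname{core}(F(\mathcal B,S)),\qquad |S^*|\le|S|+h. \tag{4}$$

**Step 2: build a new branch set.** Let
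$$E=F(\mathcal B^*,S).$$
This uses the surviving branch sets but the *old* set $S$. Throughout Step 1, the list $\mathcal B'$ contained $\mathcal B^*$ and the set $S'$ contained $S$. So every current free set of Step 1, including $F^*$, is contained in $E$. In particular, $P_i\subseteq E$ and $z_i\in\operatorname{core}(E)$ for every surviving $B_i$.

By Lemma 6, there are disjoint connected sets
$$D_1,\dots,D_h\subseteq U\cap\operatorname{core}(F^*)\subseteq\operatorname{core}(E),$$
each with $\delta$ vertices. Fix $z\in D_1$. By Lemma 5(2), we can join $z$ by paths of length at most $2\ell$ in $G[E]$ to a vertex of each $D_t$, and to $z_i$ for each surviving $B_i$.

Let $B$ be the union of these paths, the sets $D_t$ and the sets $P_i$. Then $B$ is a connected subset of $E$, and
$$|B|\le 2h\cdot2\ell+h\delta+h\cdot3\ell\le8h\ell=b.$$

**Step 3: check the new state.** Let $\mathcal B^{\rm new}$ be $\mathcal B^*$ with $B$ appended. We verify that $(\mathcal B^{\rm new},S^*)$ is a state.

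Condition (S1) holds because $B\subseteq E$, so $B$ is at distance more than $r$ from every member of $\mathcal B^*$.

Condition (S2) holds by (c).

For (S3), a pair of surviving old sets keeps its old connector. That connector lies in $S$ and $B\subseteq E$, so it is at distance more than $s\ge r$ from $B$. For a pair $(B_i,B)$, the vertex $x_i\in S^*$ is a connector by (a), (b) and (c).

For (S4), put $F^{\rm new}=F(\mathcal B^{\rm new},S^*)$. Then $F^{\rm new}\subseteq F^*\setminus B$, and hence
$$\operatorname{core}(F^{\rm new})\subseteq\operatorname{core}(F^*)\setminus B.$$
The set $B$ contains at least $h\delta$ vertices of $U\cap\operatorname{core}(F^*)$. With (4), this gives
$$|U\cap\operatorname{core}(F^{\rm new})|\le|U\cap\operatorname{core}(F(\mathcal B,S))|-h\delta. \tag{5}$$
Also $\delta|S^*|\le\delta|S|+h\delta$ by (4). Adding this to (5) gives (S4).

So $(\mathcal B^{\rm new},S^*)$ is a state, and (5) contradicts the choice of $(\mathcal B,S)$. Hence $(*)$ is false. This proves Proposition 3, and with it Theorems 1 and 2. ∎

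## 6. Consequences and sharpness

Because the set $U$ is arbitrary, the separators can be applied recursively even in the fat setting. The argument for distances below is the standard one; compare [2, 6].

**Corollary 8.** Let $h\ge2$ and let $G$ have $n$ vertices. Put $p=1$ if $G$ has no induced $K_h^{(1)}$-minor, or $p=37d$ if $G$ has no $d$-fat $K_h$-minor. Let $K=4000\,h\sqrt{n\log h}$.

1. $G$ has a path-decomposition in which every bag is covered by at most $K$ balls of radius $p$.
2. Each vertex $v$ can be assigned a set $L(v)$ of at most $K$ vertices so that, for all $u,v$ in the same component,
$$\operatorname{dist}(u,v)\le\min_{x\in L(u)\cap L(v)}\big(\operatorname{dist}(u,x)+\operatorname{dist}(x,v)\big)\le\operatorname{dist}(u,v)+2p.$$

*Proof.* Start with $U=V(G)$. Apply Proposition 3 or Theorem 1 with unit weights on $U$, obtaining $X_U$, and recurse on the components of $G[U\setminus N_p[X_U]]$. Sizes at least halve at each level. Along any branch of the recursion, the sets $X_U$ therefore have total size at most
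$$\frac{1100\,h\sqrt{n\log h}}{1-2^{-1/2}}\le K.$$

For part 1, concatenate the path-decompositions of the components, using one empty bag if there are none. Then add $U\cap N_p[X_U]$ to every bag.

For part 2, let $L(v)$ be the union of the sets $X_U$ with $v\in U$. Let $P$ be a shortest $u$–$v$ path, and take a deepest set $U$ of the recursion that contains $P$. Then $P$ meets $N_p[X_U]$, and $X_U\subseteq L(u)\cap L(v)$. The triangle inequality gives both bounds. ∎

In particular, distances in a string graph can be recovered with additive error 2 by storing $O(\sqrt n)$ distances per vertex.

**The order $\sqrt n$.** The $\sqrt n\times\sqrt n$ grid has no $K_5$-minor, so it satisfies both hypotheses with $h=5$. Its balanced separators have $\Omega(\sqrt n)$ vertices, and a ball of fixed radius covers $O(1)$ of them.

**The radius.** Let $d\ge3$ and $t=\lfloor(d-1)/2\rfloor$. Take a cubic expander $Q$ with unit weights. Join a new vertex to every vertex of $Q$ by a private path of length $t$, and give the new vertices weight zero. The resulting graph has diameter less than $d$, so it has no $d$-fat $K_2$-minor. A ball of radius less than $t$ contains $O_d(1)$ vertices of $Q$. So $\Omega_d(n)$ such balls are needed to cover a balanced separator, and the radius in Theorem 1 must be $\Omega(d)$.

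**The dependence on $h$.** An $n$-vertex cubic expander has no $K_h$-minor once $\binom h2>3n/2$, which holds for some $h=O(\sqrt n)$. Its balanced separators need $\Omega(n)=\Omega(h\sqrt n)$ balls of any fixed radius. So at most the factor $\sqrt{\log h}$ can be removed from our bounds. For ordinary minors the optimal bound $O(h\sqrt n)$ was recently proved [12, 13]. We leave open whether it also holds in Theorems 1 and 2.
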